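\documentclass[pra,onecolumn,notitlepage,amsmath,amsfonts,amssymb]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tO}{\widetilde O}
\newcommand{\smin}{\sigma_{\min}}

\begin{document}
\title{Multi-state quantum simulations at near-optimal cost via coherent model-space imaginary time evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that model-space quantum imaginary time evolution (MSQITE) can be carried out to any accuracy by one unitary circuit, with no ansatz, no intermediate measurement and no spectral gap. Let $\alpha$ be the normalization of the Hamiltonian and $\gamma$ the smallest overlap between the initial model space and the space of the $n$ lowest eigenstates. The circuit reaches imaginary time $\beta$ with $\tO(\alpha\beta/\gamma^2)$ Hamiltonian queries, independently of $n$. We prove that this is optimal up to logarithms for $n\ge2$, whereas a single state needs only one power of $1/\gamma$. An accelerated scheme, which leaves the imaginary time trajectory, prepares an orthonormal model space that reproduces all $n$ energies within $O(\delta)$ using $\tO(\alpha/(\gamma\delta))$ queries. This is also optimal up to logarithms, and matches the cost of one low-energy state. Both circuits use a single reference energy. If it is unknown, it is found once by a search whose cost grows as $\sqrt n$. Neither circuit needs a shifted propagator to preserve spin. All results are analytical.
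\end{abstract}
\maketitle

\section*{Introduction}
Imaginary time evolution (ITE) is a standard route to low-lying eigenstates, and it has been brought to quantum computers in variational \cite{McArdle}, probabilistic \cite{Kosugi} and unitary \cite{Motta} forms. For a single state its cost is now well understood. Double-bracket quantum ITE (QITE) comes with cooling guarantees, although its depth triples with every step \cite{Gluza}. A shallower variant succeeds only probabilistically \cite{Kolotouros}. Quantum signal processing with a suitable energy shift gives a cost nearly linear in the imaginary time $\beta$ \cite{ZhangITE}. Filtering prepares a low-energy state without any gap assumption \cite{LinTong}, and tight bounds are known for ground states \cite{Mande,SdW,Jeffery,Chen}.

For excited states, Tsuchimochi, Ryo, Tsang and Ten-no proposed model-space QITE (MSQITE) \cite{MSQITE}. It propagates $n$ states together, restores their orthonormality by L\"owdin's procedure, and fits each step with a truncated unitary ansatz. The fitting error is not bounded. The accurate, state-specific version measures $n(n+1)/2$ circuits at every step. The state-averaged version uses one unitary for all states, but its authors judged it impractical because it requires excitations of high rank. They also observed collapse to states of the wrong spin, which they countered by shifting the propagator.

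Later multi-state methods include a variational subspace search \cite{Cianci} and recursive double-bracket algorithms based on an operator of rank $n$ \cite{AghaeiSaem,AbdulRahman}. Reference~[\onlinecite{AghaeiSaem}] proves exponential convergence when the initial excess energy is below the smallest weighted level spacing. Among fault-tolerant methods, a step filter followed by quantum singular value transformation (QSVT) \cite{GSLW} maps a model space to the exact one, at a cost inversely proportional to the gap $\Delta$ above the $n$ target states. Wang et al.\ encode evolving subspaces to solve Riccati equations, and their cost likewise depends on a spectral separation \cite{Riccati}. The Feshbach algorithm of Li et al.\ scales as $n^3$ and slows down near intruder states \cite{Li}. Spectral estimation from several initial states returns energies and multiplicities as classical data \cite{QFAMES,ZhangDing}. To our knowledge, no existing algorithm evolves a model space in time polynomial in $\beta$ with a cost that depends on neither $n$ nor $\Delta$. This matters for dense spectra, where there may be no usable gap at any convenient $n$.

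The obstacle is one of conditioning. The propagator damps the highest target state by $e^{-\beta(E_{n-1}-E_0)}$ relative to the ground state, so orthonormalizing the propagated states by amplitude amplification takes exponential time. Classical determinant Monte Carlo meets a similar problem and separates the large scales of the propagator from the small ones \cite{Bai}. Reference~[\onlinecite{Riccati}] makes such a separation with spectral projectors. We will use a smooth separation, which needs no gap.

In this work, we construct a circuit that follows the MSQITE trajectory with controlled error and a cost nearly linear in $\beta$. We then give an accelerated scheme that produces an accurate model space with quadratically better dependence on the overlap. Lower bounds show that both costs are optimal up to logarithms. Finally, we explain why spin collapse and the failure of state averaging do not occur in these circuits. Table~\ref{tb:compare} summarizes the comparison.

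\begin{table}[h]
\caption{Methods for $n$ states with overlap $\gamma$, Hamiltonian normalization $\alpha$ and energy accuracy $O(\delta)$. The notation $\tO$ hides logarithmic factors, and $d_{\rm p}$ is the distance to the nearest pole of the self-energy. The step filter and the last two rows take a reference energy as input.}\label{tb:compare}
\begin{tabular}{lll}
\hline\hline
Method & Output & Cost\\
\hline
MSQITE \cite{MSQITE} & fitted states at time $\beta$ & $n(n+1)/2$ circuits per step, no error bound\\
Amplifying $e^{-\beta H}$ by QSVT & model space at time $\beta$ & contains the factor $e^{\beta(E_{n-1}-E_0)}$\\
Step filter and QSVT \cite{GSLW,LinTong} & exact model space & $\tO(\alpha/(\gamma\Delta))$, needs a gap\\
Feshbach \cite{Li} & effective Hamiltonian & $\tO(n^3/(d_{\rm p}^2\delta))$, up to normalization\\
Theorem \ref{th:flow} & MSQITE states at time $\beta$ & $\tO(\alpha\beta/\gamma^2)$, near-optimal\\
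Theorem \ref{th:fast} & model space accurate to $O(\delta)$ & $\tO(\alpha/(\gamma\delta))$, near-optimal\\
\hline\hline
\end{tabular}
\end{table}

\section*{Results}

\subsection*{MSQITE as a unitary flow}
Let $H$ act on a finite-dimensional space, with eigenvalues $E_0\le E_1\le\cdots$ and orthonormal eigenvectors $\psi_I$. We collect the orthonormal initial states $\Phi_0,\dots,\Phi_{n-1}$ as the columns of $V_0$, and write $P_0=V_0V_0^\dag$ and $Q_0=1-P_0$. If $P_*$ projects onto $\psi_0,\dots,\psi_{n-1}$, the overlap assumption is
\begin{align}
\smin(P_*V_0)\ge\gamma>0, \label{eq:overlap}
\end{align}
where $\smin$ is the smallest singular value. We allow $E_{n-1}=E_n$.

Before the ansatz is fitted, one step of Ref.~[\onlinecite{MSQITE}] is the map
\begin{align}
V\mapsto A(A^\dag A)^{-1/2},\qquad A=e^{-\Delta\beta H}\,V e^{\Delta\beta D}, \label{eq:step}
\end{align}
where $D$ is the diagonal part of $V^\dag HV$. For any step size, the states at time $t$ span $e^{-tH}\ran P_0$. Let $P_t$ be the projector onto this space, and $Q_t=1-P_t$. As $\Delta\beta\to0$, the states themselves converge to the columns $\Phi_I(t)$ of
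\begin{align}
V_t=U_tV_0,\qquad \dot U_t=G_tU_t,\qquad G_t=[P_t,H],\qquad U_0=1. \label{eq:flow}
\end{align}
This is Oja's subspace flow \cite{Oja}. Equivalently, it is parallel transport \cite{Kato} along a double-bracket flow \cite{Brockett}. We call $\Phi_I(t)$ the MSQITE states.

The model-space energies $\mathcal E_0\le\dots\le\mathcal E_{n-1}$ are the eigenvalues of $V_\beta^\dag HV_\beta$. Under Eq.~(\ref{eq:overlap}) they obey
\begin{align}
0\le\mathcal E_I-E_I\le\frac{\ln(1/\gamma)}{\beta},\qquad I=0,\dots,n-1. \label{eq:ritz}
\end{align}
Gap-free estimates of this type are familiar from subspace iteration \cite{Saad,Musco}. Equations (\ref{eq:flow}) and (\ref{eq:ritz}) are derived in the Methods section. The remaining task is to implement $U_\beta$.

\subsection*{Quantum circuit for the flow}
A unitary block-encodes a matrix if that matrix is its block with all ancillas in $|0\rangle$. We assume a block-encoding of $H/\alpha$ and access to the reflection $2P_0-1$. The numbers of calls, including inverse and controlled calls, are denoted by $N_H$ and $N_R$. For a model space of determinants, the reflection is a membership test on occupation numbers. For a complete active space it is cheap even when $n$ is exponentially large.

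It is useful to work with a condition more general than Eq.~(\ref{eq:overlap}). Write $y_\pm=\max(\pm y,0)$. We suppose that a reference energy $\mu\in[-\alpha,\alpha]$ and numbers $\gamma_P,\gamma_Q\in(0,1]$ satisfy
\begin{align}
\|e^{-\beta(H-\mu)_+}u\|\ge\gamma_P\|u\|\quad(u\in\ran P_0),\qquad
\|e^{-\beta(H-\mu)_-}v\|\ge\gamma_Q\|v\|\quad(v\in\ran Q_0), \label{eq:cond}
\end{align}
and we set $\kappa=1/(\gamma_P\gamma_Q)$. Equation (\ref{eq:overlap}) implies this condition in two ways (see Methods). Any $\mu\in[E_{n-1},E_n]$ allows $\gamma_P=\gamma_Q=\gamma$. The choice $\mu=E_0$ allows $\gamma_P=\gamma e^{-\beta(E_{n-1}-E_0)}$ and $\gamma_Q=1$. Thus one can always take $\kappa=\gamma^{-2}$, and for a single state $\kappa=\gamma^{-1}$.

\begin{theorem}\label{th:flow}
Let $\alpha\beta\ge1$ and $0<\epsilon\le1/2$, and let $\mu,\gamma_P,\gamma_Q$ satisfying Eq.~(\ref{eq:cond}) be given. Put $\Lambda=\ln(2\alpha\beta\kappa/\epsilon)$. There is a unitary circuit that maps $|0\rangle\phi$ to within $\epsilon$ of $|0\rangle U_\beta\phi$ for every unit vector $\phi$, with
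\begin{align}
N_H=O(\alpha\beta\kappa\Lambda^5),\qquad N_R=O(\kappa\Lambda^5).
\end{align}
In particular, it sends every $\Phi_I$ to $\Phi_I(\beta)$.
\end{theorem}

Two observations lead to this circuit. The first gives $P_t$ directly from $P_0$, without reference to intermediate times. Define
\begin{align}
Y=t(H-\mu),\qquad c(y)=(1+e^{2y})^{-1/2},\qquad s(y)=(1+e^{-2y})^{-1/2}.
\end{align}
Both functions are bounded by one, and their ratio is the propagator, $c(Y)s(Y)^{-1}=e^{-Y}$. Applying $s(Y)^{-1}$ to a vector would be exponentially expensive. We only need its action on a subspace, however, and that is given by a kernel.

\begin{lemma}\label{lem:kernel}
For $0\le t\le\beta$, let $\Pi_t$ be the projector onto $\ker[Q_0s(Y)]$. Then $Q_t$ is the projector onto $\ker[\Pi_tc(Y)]$. The nonzero singular values of $Q_0s(Y)$ are at least $\gamma_Q/\sqrt2$, and those of $\Pi_tc(Y)$ are at least $\gamma_P/\sqrt2$.
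\end{lemma}

Two nested kernel projections by QSVT therefore give $Q_t$ with $\tO(\alpha\beta\kappa)$ queries. If the generator were then simulated using only $\|G_t\|\le\alpha$, the total cost would be quadratic in $\beta$. The second observation is that $G_t$ involves only energies within about $1/t$ of $\mu$. For $w>0$ consider
\begin{align}
h(y)=y-\ln(1+e^{y-w})+\ln(1+e^{-y-w}), \label{eq:h}
\end{align}
which increases monotonically from $-w$ to $w$.

\begin{lemma}\label{lem:speed}
For $0<t\le\beta$, $\big\|tG_t-[P_t,h(Y)]\big\|\le2\kappa e^{-w}$. In particular, $\|G_t\|\le(1+\ln2\kappa)/t$.
\end{lemma}

The length $\int_0^\beta\|G_t\|dt$ of the trajectory is thus polylogarithmic, whatever the values of $n$ and $\Delta$. Moreover, $h$ provides a block-encoding of $G_t$ with a correspondingly small normalization. A polylogarithmic number of calls to $Q_t$ then suffices for the entire evolution. The proofs are given in the Methods section.

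\subsection*{Accelerated MSQITE}
By Eq.~(\ref{eq:ritz}), Theorem~\ref{th:flow} reaches energy accuracy $\delta$ with $\tO(\alpha/(\gamma^2\delta))$ queries. Often only the final model space matters. Reference~[\onlinecite{MSQITE}] exploits this freedom through a Lanczos extension. We use it to remove one power of $1/\gamma$.

\begin{theorem}\label{th:fast}
Assume Eq.~(\ref{eq:overlap}) with known $\gamma$. Let $0<\delta\le\alpha$ and $0<\epsilon\le1/2$, and let $\mu\in[E_{n-1}-\delta,E_n+\delta]$ be given. There is a matrix $\tilde V$ with $n$ orthonormal columns such that
\begin{enumerate}
\item[(i)] its range contains every eigenvector of energy at most $\mu-3\delta$ and is orthogonal to every eigenvector of energy at least $\mu+2\delta$;
\item[(ii)] the eigenvalues of $\tilde V^\dag H\tilde V$ satisfy $0\le\mathcal E_I-E_I\le5\delta$ for all $I<n$, with $\mathcal E_I=E_I$ whenever $E_I\le\mu-3\delta$;
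\item[(iii)] one unitary circuit maps $|0\rangle V_0\xi$ to within $\epsilon$ of $|0\rangle\tilde V\xi$ for every unit $\xi\in\mathbb C^n$, with
\begin{align}
N_H=\tO\!\left(\frac{\alpha}{\gamma\delta}\right),\qquad N_R=\tO\!\left(\frac1\gamma\right).
\end{align}
\end{enumerate}
The hidden factors are polynomial in $\ln(\alpha/(\gamma\delta\epsilon))$ and do not depend on $n$.
\end{theorem}

Without a gap, property (i) sets two separate tasks. High states must be removed from the model space, and low states must be brought into it. Each task needs about $1/\gamma$ reflections about the current model space, so doing one after the other costs $1/\gamma^2$. We instead carry out both on the initial model space and add the results.

Let $F_1,F_2,F_3$ be functions of $H$ with values in $[0,1]$, where $F_j$ equals one at energies up to $\nu_j$ and zero from $\nu_j+\delta$ on, and
\begin{align}
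\nu_1=\mu+\delta,\qquad\nu_2=\mu-2\delta,\qquad\nu_3=\mu-3\delta.
\end{align}
With $r=\lceil\log_2(2/\gamma)\rceil$, $g^2=\gamma^2/(2r)$ and $\theta=1-1/(2r)$, define
\begin{align}
B=F_1V_0S_1^{-1/2}+\theta\,F_2V_0S_2^{-1/2},\qquad S_j=V_0^\dag F_j^2V_0+g^2. \label{eq:B}
\end{align}
Each term is a regularized L\"owdin orthonormalization and needs $\tO(1/\gamma)$ reflections. Because $S_1$ and $S_2$ do not commute, the two terms could conceivably cancel on a low-lying state. The following estimate shows that the loss is at most logarithmic.

\begin{lemma}\label{lem:sum}
Let $0<S_2\le S_1$, and let $S_1$ have condition number at most $\gamma^{-2}$. Then $\smin(1+S_1^{-1/2}S_2^{1/2})\ge1/r$.
\end{lemma}

As a result, the range of $B$ is free of high states and has overlap at least $1/(6r)$ with every state supported on energies up to $\mu-2\delta$. One kernel projection involving $F_3$ then completes the model space, with only polylogarithmically many calls to $B$. The details are in the Methods section.

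\subsection*{Illustrative model and lower bounds}
A four-level model shows why following several states is harder than following one. Let $x_P=1/\gamma_P\ge10$ and $x_Q=1/\gamma_Q\ge10$. In an orthonormal basis $e_0,\dots,e_3$, take
\begin{align}
\beta H={\rm diag}\big(\ln(2/x_Q),\,0,\,\ln2,\,\ln x_P\big),\qquad
\ran P_0^\pm={\rm span}\{e_0+x_Qe_2,\ e_1\pm2e_2+x_Pe_3\}. \label{eq:model}
\end{align}
The two initial model spaces differ by an angle of order $1/\kappa$. At time $\beta$ they have become
\begin{align}
\ran P_\beta^\pm={\rm span}\{e_0+e_2,\ e_1\pm e_2+e_3\}, \label{eq:final}
\end{align}
which differ by a constant angle. The evolution thus magnifies a perturbation by the product of two inverse overlaps.

The same initial states show why a single step filter cannot give Theorem~\ref{th:fast}. A filter that passes $e_0,e_1,e_2$ and removes $e_3$ produces the span of $e_0+x_Qe_2$ and $e_1\pm2e_2$. The ground state has weight only $5/(x_Q^2+5)$ in this space, no matter how low its energy is placed.

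For the lower bounds we grant the algorithm $\mu$, as well as a unitary $O_V$ whose first $n$ columns are the initial states. Two calls to $O_V$ implement the reflection. Query counts are worst-case.

\begin{theorem}\label{th:lower}
(a) Let $n\ge2$, $\gamma_P,\gamma_Q\le1/10$ and $\alpha\beta\ge\ln\kappa$. Suppose an algorithm prepares any requested $\Phi_I(\beta)$ within trace distance $1/20$ on all inputs obeying Eq.~(\ref{eq:cond}). Then it makes $\Omega(\kappa)$ calls to $O_V$, and $N_H=\Omega(\alpha\beta\kappa/\ln\kappa)$. The same holds with $\kappa=1/(4\gamma^2)$ for inputs obeying Eq.~(\ref{eq:overlap}) with $\gamma\le1/20$.

(b) Let $n\ge1$, $\gamma\le1/2$ and $50\delta\le\alpha$. Suppose that on all inputs obeying Eq.~(\ref{eq:overlap}) an algorithm prepares, within trace distance $1/20$, a state in an $n$-dimensional space whose energies satisfy $\mathcal E_I\le E_I+5\delta$. Then $N_H=\Omega(\alpha/(\gamma\delta))$.
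\end{theorem}

Part (a) separates $n\ge2$ from $n=1$ quadratically in the overlap. Part (b) is a multi-state version of known single-state bounds \cite{Mande,SdW,Chen}, included to certify Theorem~\ref{th:fast}.

\subsection*{Finding the reference energy}
The original MSQITE needs no target energy, and this feature can be kept. Suppose Eq.~(\ref{eq:cond}) holds with known $\gamma_P,\gamma_Q$ but unknown $\mu$. Given $O_V$, the bisection described in the Methods section returns, with high probability, a value of $\mu$ for which Eq.~(\ref{eq:cond}) holds with $\gamma_P/3$ and $\gamma_Q/e$. It uses $\tO(\sqrt n\,\alpha\beta/\gamma_P)$ queries. The same procedure finds a valid $\mu$ for Theorem~\ref{th:fast} with $\tO(\sqrt n\,\alpha/(\gamma\delta))$ queries. The result is a classical number, so this cost is paid once for all later runs.

\subsection*{Spin symmetry without a shifted propagator}
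Let $\mathcal S$ be a subspace that is invariant under both $H$ and $P_0$, such as the singlet sector for a spin-adapted model space. The blocks encoded by our circuits are polynomials in the noncommuting variables $H$ and $P_0$. Their action on $\mathcal S$ therefore depends only on the restrictions of $H$ and $P_0$ to $\mathcal S$. Hence Theorems~\ref{th:flow} and \ref{th:fast} hold for inputs in $\mathcal S$, with $n$, $E_I$, $\mu$ and the overlaps all defined within $\mathcal S$. States of other spin affect neither the result nor the query count, however low they lie.

Imperfections do not change this conclusion. The circuit is fixed and unitary, so an error $\eta$ in each oracle call moves the output by at most $(N_H+N_R)\eta$, even if it breaks the symmetry. Contamination is not amplified exponentially in $\beta$.

\subsection*{State-averaged and state-specific evolution}
Theorem~\ref{th:flow} is a state-averaged method, since one unitary acts on all states. Reference~[\onlinecite{MSQITE}] noted that such a unitary exists but found it hard to expand in excitation operators. The theorem shows that it nevertheless has an efficient circuit. Matrix elements between different states are needed only at the end. Conjugating the block-encoding of $H$ by the circuit gives direct access to the effective Hamiltonian.

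If individual states are wanted, the L\"owdin step can be replaced by Gram--Schmidt orthogonalization, which gives the continuous QR flow \cite{Deift}. Let $G_t^{(J)}$ be the generator for the model space of the first $J$ initial states, with $G_t^{(0)}=0$. The Gram--Schmidt states obey (see Methods)
\begin{align}
\dot\Phi_J=\big(G_t^{(J)}+G_t^{(J+1)}\big)\Phi_J. \label{eq:GS}
\end{align}
The proof of Theorem~\ref{th:flow} applies to this sum of two generators. If both model spaces satisfy Eq.~(\ref{eq:overlap}), and their reflections and reference energies are given, the $J$th state costs $\tO(\alpha\beta/\gamma^2)$ queries. The lower states need not be prepared.

\section*{Discussion}
We have replaced the fitted steps of MSQITE by a circuit with a proven error and a query count that is independent of the number of states and of the gap. Up to logarithms, the two natural versions of the problem now have known worst-case costs. Following the trajectory costs $\alpha\beta/\gamma^2$ once there are two or more states. Reaching an accurate model space costs $\alpha/(\gamma\delta)$, the same as for one state. In both cases the initial model space decides which states near the energy cutoff are kept, so the circuit never has to resolve them.

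The results have limits. The circuits are meant for fault-tolerant hardware, and we make no claim about the noisy devices considered in Ref.~[\onlinecite{MSQITE}]. We have not run simulations, and we have not optimized the powers of the logarithms. A lower bound on the overlap must be supplied, and the overlap may itself decrease with $n$ or with system size. Reading out all $n$ energies is a separate task whose cost necessarily grows with $n$. Finally, the lower bounds concern black-box access and do not exclude faster methods for structured Hamiltonians. It remains open whether the logarithmic overheads can be reduced to their optimal form, as has been done for ground states \cite{Jeffery,Chen}.

\section*{Methods}

\subsection*{Orthonormalization and convergence of the model space}
Let $V$ be an isometry and ${\bf H}=V^\dag HV$. In Eq.~(\ref{eq:step}),
\begin{align}
A=V-\Delta\beta(HV-VD)+O(\Delta\beta^2),\qquad (A^\dag A)^{-1/2}=1+\Delta\beta({\bf H}-D)+O(\Delta\beta^2).
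\end{align}
The shift $D$ cancels in the product, which equals $V-\Delta\beta(1-VV^\dag)HV+O(\Delta\beta^2)$, uniformly in $V$. The steps therefore converge, with error $O(\Delta\beta)$ at fixed $t$, to the solution of $\dot V=-(1-VV^\dag)HV$. Differentiating $P_t=e^{-tH}V_0(V_0^\dag e^{-2tH}V_0)^{-1}V_0^\dag e^{-tH}$ gives
\begin{align}
\dot P_t=-Q_tHP_t-P_tHQ_t=[G_t,P_t].
\end{align}
Hence $P_t=U_tP_0U_t^\dag$. It follows that $V_t=U_tV_0$ satisfies $V_tV_t^\dag=P_t$ and $\dot V_t=-Q_tHV_t$, which proves Eq.~(\ref{eq:flow}).

For Eq.~(\ref{eq:ritz}), consider the vectors $u\in\ran P_0$ with $P_*u\in{\rm span}\{\psi_0,\dots,\psi_I\}$. By Eq.~(\ref{eq:overlap}) they form a space of dimension $I+1$. For such $u\ne0$, the vector $z=e^{-\beta(H-E_I)}u\in\ran P_\beta$ has $\|z\|\ge\|P_*u\|\ge\gamma\|u\|$. Jensen's inequality in the normalized state $z$ gives
\begin{align}
e^{2\beta(\langle H\rangle-E_I)}\le\big\langle e^{2\beta(H-E_I)}\big\rangle=\frac{\|u\|^2}{\|z\|^2}\le\gamma^{-2}.
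\end{align}
The min-max principle gives the upper bound, and Cauchy interlacing gives the lower one.

For Eq.~(\ref{eq:GS}), write $e^{-tH}V_0=V{\bf R}$, with $V$ an isometry and ${\bf R}$ upper triangular with positive diagonal. Then $\dot V=-HV-V\dot{\bf R}{\bf R}^{-1}$. The matrix $V^\dag\dot V$ is anti-Hermitian, while $\dot{\bf R}{\bf R}^{-1}$ is upper triangular with real diagonal. So $V^\dag\dot V$ equals $-{\bf H}$ below the diagonal, zero on it, and ${\bf H}$ above it. This gives $\dot\Phi_J=(P_t^{(J)}-Q_t^{(J+1)})H\Phi_J$, which is Eq.~(\ref{eq:GS}).

We will repeatedly use the following fact about two projectors $P$ and $P'$:
\begin{align}
\|P'u\|\ge\rho\|u\|\ \text{ on }\ran P\quad\Longleftrightarrow\quad\|(1-P)v\|\ge\rho\|v\|\ \text{ on }\ran(1-P'). \label{eq:dual}
\end{align}
Both sides state that $\|(1-P')P\|^2\le1-\rho^2$. Since $P_0$ and $P_*$ have equal rank, Eq.~(\ref{eq:overlap}) also gives $\|P_0y\|\ge\gamma\|y\|$ on $\ran P_*$. Hence $\|(1-P_*)v\|\ge\gamma\|v\|$ on $\ran Q_0$. For $\mu\in[E_{n-1},E_n]$, the two operators in Eq.~(\ref{eq:cond}) act as the identity on $\ran P_*$ and $\ran(1-P_*)$, respectively, so we may take $\gamma_P=\gamma_Q=\gamma$. For $\mu=E_0$, the first is at least $e^{-\beta(E_{n-1}-E_0)}$ on $\ran P_*$ and the second is the identity.

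\subsection*{Circuit primitives}
We use the following known results. Statement numbers refer to the arXiv version of Ref.~[\onlinecite{GSLW}], which also shows that products and averages of block-encoded matrices can be block-encoded with one call to each.

\emph{(P1) QSVT} (Corollary 18 and Theorem 56). Let $A=\sum_i\sigma_i|a_i\rangle\langle b_i|$ be block-encoded, and let $p$ be a real polynomial of degree $d$ with $|p|\le1$ on $[-1,1]$. With $O(d)$ calls one can encode $\sum_ip(\sigma_i)|a_i\rangle\langle b_i|$ if $p$ is odd, and $p(\sqrt{A^\dag A})$ if $p$ is even. If $A$ is Hermitian and $|p|\le1/2$, one can encode $p(A)$ without a parity condition.

\emph{(P2) Sign and rectangle polynomials} (Lemmas 25 and 29). There is an odd polynomial within $\eta$ of $1$ on $[\sigma,1]$. There is also an even polynomial within $\eta$ of $1$ on $[0,\sigma/2]$ and within $\eta$ of $0$ on $[\sigma,1]$. Both are bounded by one on $[-1,1]$ and have degree $O(\sigma^{-1}\log(1/\eta))$. Consequently, if the nonzero singular values of $A$ are at least $\sigma$, its polar factor and the projector onto its kernel can be encoded to error $\eta$ with $O(\sigma^{-1}\log(1/\eta))$ calls.

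\emph{(P3) Analytic functions} (Ref.~[\onlinecite{Trefethen}], Theorem 8.2). Let $f$ be real on $[-1,1]$, and analytic and $O(1)$ in the strip $|{\rm Im}\,z|\le b\le1$. Its Chebyshev truncation of degree $O(b^{-1}\log(1/(b\eta)))$ has error at most $\eta$ on $[-1,1]$ and keeps any parity of $f$.

\emph{(P4) Truncated Dyson series} \cite{LowWiebe}. Let $K(t)$ be Hermitian and differentiable, with $\|K(t)\|\le K_{\max}$ on an interval of length $L$. Suppose $\sum_j|j\rangle\langle j|\otimes K(t_j)/K_{\max}$ is block-encoded on a uniform grid $\{t_j\}$. The time-ordered evolution can be encoded to error $\eta$ with $O\big((1+K_{\max}L)\log((2+K_{\max}L)/\eta)\big)$ calls. A grid size polynomial in $K_{\max}L$, $L^2\max\|\dot K\|$ and $1/\eta$ suffices.

\emph{(P5) Errors in the input} (the argument of Lemma 22). With fresh ancillas for the factors of each product, the output block of each construction above depends only on the input blocks. To estimate errors we may therefore replace the encoding of $A$ by
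\begin{align}
\begin{pmatrix}A&\sqrt{1-AA^\dag}\\ \sqrt{1-A^\dag A}&-A^\dag\end{pmatrix}. \label{eq:dilation}
\end{align}
Changing $A$ by $\eta\le1$ changes this unitary by at most $\eta+\sqrt{2\eta}$. The output of a circuit with $d$ calls thus changes by at most $3d\sqrt\eta$.

Our circuits nest a constant number of these constructions. We fix their tolerances from the outside inwards using (P5). If the final tolerance is $e^{-O(\Lambda)}$ and every call count is $e^{O(\Lambda)}$, then all tolerances are $e^{-O(\Lambda)}$. Lastly, if the encoded block maps a unit vector $\phi$ to within $\epsilon^2/2$ of a unit vector $\phi'$, the full circuit maps $|0\rangle\phi$ to within $\epsilon$ of $|0\rangle\phi'$. No postselection is therefore needed.

\subsection*{Proof of Theorem \ref{th:flow}}
For $t\le\beta$, Eq.~(\ref{eq:cond}) implies, for $u\in\ran P_0$ and $v\in\ran Q_0$,
\begin{align}
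\|e^{-Y}u\|\ge\|e^{-Y_+}u\|\ge\gamma_P\|u\|,\qquad \|e^{Y}v\|\ge\|e^{-Y_-}v\|\ge\gamma_Q\|v\|. \label{eq:basic}
\end{align}

\emph{Proof of Lemma \ref{lem:kernel}.} Abbreviate $c=c(Y)$ and $s=s(Y)$, both of which are invertible. We have $\ran\Pi_t=s^{-1}\ran P_0$, so $c\ran\Pi_t=e^{-Y}\ran P_0=\ran P_t$. Therefore $\ker(\Pi_tc)=(c\ran\Pi_t)^\perp=\ran Q_t$.

The nonzero singular values of $Q_0s$ are those of $s$ restricted to $\ran Q_0$. Since $s(y)^2\ge\frac12e^{-2y_-}$, Eq.~(\ref{eq:basic}) bounds them below by $\gamma_Q/\sqrt2$. The nonzero singular values of $\Pi_tc$ are those of $c$ restricted to $\ran\Pi_t$. For $z=s^{-1}u$ with $u\in\ran P_0$, the identity $s^{-2}=1+e^{-2Y}$ gives
\begin{align}
\frac{\|cz\|^2}{\|z\|^2}=\frac{\|e^{-Y}u\|^2}{\|u\|^2+\|e^{-Y}u\|^2}\ge\frac{\gamma_P^2}{1+\gamma_P^2}\ge\frac{\gamma_P^2}{2}.
\end{align}
This proves the lemma.

\emph{Proof of Lemma \ref{lem:speed}.} Since $\ran P_t=e^{-Y}\ran P_0$ and $\ran Q_t=e^{Y}\ran Q_0$, Eq.~(\ref{eq:basic}) gives $\|e^YP_t\|\le1/\gamma_P$ and $\|Q_te^{-Y}\|\le1/\gamma_Q$. Also $tG_t=[P_t,Y]$, and $\|[P_t,A]\|=\|Q_tAP_t\|$ for Hermitian $A$. Using $0\le\ln(1+x)\le x$ in Eq.~(\ref{eq:h}), we obtain
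\begin{align}
\|Q_t(Y-h(Y))P_t\|\le e^{-w}\big(\|e^YP_t\|+\|Q_te^{-Y}\|\big)\le2\kappa e^{-w}.
\end{align}
This is the first claim. It implies $t\|G_t\|\le w+2\kappa e^{-w}$, and $w=\ln2\kappa$ gives the second.

\emph{Circuit.} We use a separate normalization on each time scale, in the spirit of Ref.~[\onlinecite{Berry}]. Let $k_0=\lceil\log_2\alpha\beta\rceil$. Divide $[0,\beta]$ into the intervals $[T/2,T]$ with $T=2^{-k}\beta$ and $0\le k<k_0$, and a first interval $[0,T]$ with $T=2^{-k_0}\beta$. In all cases $\alpha T>1/2$, and on the first interval $\alpha T\le1$. Each interval is treated as follows.

(1) Encode $\sum_j|j\rangle\langle j|\otimes t_j(H-\mu)/(2\alpha T)$ with one Hamiltonian query and arithmetic on the clock register $|j\rangle$. Steps (2) to (4) act on this direct sum, so they treat all grid times at once.

(2) In the strip $|{\rm Im}\,y|\le\pi/4$, the numbers $1+e^{\pm2y}$ and $1+e^{\pm y\pm w}$ have real part at least one. Hence $c$, $s$ and $h$ are analytic there, with $|c|,|s|\le1$. From $h'(y)=(1+e^{-y-w})^{-1}-(1+e^{-y+w})^{-1}$ we get $|h|\le w+\pi/2$. We take $w$ to be a large constant times $\Lambda$. By (P1) and (P3), each of $c(Y)/4$, $s(Y)/4$ and $h(Y)/(4w)$ then costs $O(\alpha T\Lambda)$ queries.

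(3) One controlled reflection encodes $Q_0$. By Lemma~\ref{lem:kernel} and (P2), $\Pi_t$ costs $O(\Lambda/\gamma_Q)$ calls to $Q_0s(Y)/4$, and $Q_t$ costs $O(\Lambda/\gamma_P)$ calls to $\Pi_tc(Y)/4$. Thus $Q_t$ uses $O(\kappa\Lambda^2)$ reflections and $O(\alpha T\kappa\Lambda^3)$ Hamiltonian queries.

(4) On $[T/2,T]$, average two products to encode $i[h(Y),Q_t]/(8w)=i[P_t,h(Y)]/(8w)$, and multiply by $T/(2t)\le1$. By Lemma~\ref{lem:speed}, the result is within $O(\kappa e^{-w})$ of $iG_t/K_{\max}$, where $K_{\max}=16w/T\ge\|G_t\|$. On the first interval, encode $i[H,Q_t]/(2\alpha)$ instead, with $K_{\max}=2\alpha$.

(5) Apply (P4) to $K(t)=iG_t$, for which $\|\dot K\|\le2\alpha^2$. Since $K_{\max}L=O(\Lambda)$, this takes $O(\Lambda^2)$ calls to step (4). The tolerance that (P5) requires of step (4) is polynomial in $\epsilon$, $1/\Lambda$ and $1/w$. The error $O(\kappa e^{-w})$ meets it if the constant in $w$ is large enough.

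One interval therefore costs $O(\kappa\Lambda^4)$ reflections and $O(\alpha T\kappa\Lambda^5)$ Hamiltonian queries. There are $O(\Lambda)$ intervals, and their values of $T$ sum to at most $2\beta$. Allowing an error $\epsilon^2/(2k_0+2)$ per interval proves the theorem.

\subsection*{Proof of Theorem \ref{th:fast}}
\emph{Proof of Lemma \ref{lem:sum}.} Let $Z=S_1^{-1/2}S_2^{1/2}$. Then $ZZ^\dag=S_1^{-1/2}S_2S_1^{-1/2}\le1$, so $\|Z\|\le1$. Moreover,
\begin{align}
Z=S_1^{-1/4}Z_0S_1^{1/4},\qquad Z_0=S_1^{-1/4}S_2^{1/2}S_1^{-1/4}>0.
\end{align}
Since $Z_0$ has the same eigenvalues as $Z$, we have $0<Z_0\le1$. The matrix $M=(1-Z)/2$ thus satisfies both $\|M\|\le1$ and $\|M^r\|\le\gamma^{-1/2}2^{-r}\le1/2$. For a unit vector $\xi$,
\begin{align}
\tfrac12\le\|(1-M^r)\xi\|=\|(1+M+\dots+M^{r-1})(1-M)\xi\|\le\tfrac r2\|(1+Z)\xi\|,
\end{align}
which proves the lemma.

\emph{Conditioning of $B$.} The range allowed for $\mu$ gives $F_1P_*=P_*$ and $F_2=F_2P_*=P_*F_2$. Hence $\gamma^2\le V_0^\dag F_1^2V_0\le1$, and $S_1$ has condition number at most $\gamma^{-2}$. Also $F_2^2\le F_1^2$, so Lemma~\ref{lem:sum} applies to the matrices in Eq.~(\ref{eq:B}). The first term of $B$ has singular values between $(1+g^2/\gamma^2)^{-1/2}\ge1-1/(4r)$ and $1$. The second has norm at most $\theta$. Therefore
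\begin{align}
\smin(B)\ge\frac1{4r},\qquad\|B\|\le2. \label{eq:Bcond}
\end{align}
Let $P_B$ be the projector onto $\ran B$, which has dimension $n$, and let $Q_B=1-P_B$.

\emph{Overlap with the low states.} Let $P_{\rm low}$ project onto energies at most $\mu-2\delta$, and let $y\in\ran P_{\rm low}$ be a unit vector. Then $F_1y=F_2y=y$, and so $P_*y=y$. By Eq.~(\ref{eq:overlap}) there is $\xi$ with $P_*V_0\xi=y$ and $\|\xi\|\le1/\gamma$. It satisfies $F_2V_0\xi=y$, whence
\begin{align}
\xi^\dag S_2\xi\le1+g^2/\gamma^2\le2,\qquad \xi^\dag V_0^\dag y=1.
\end{align}
The Cauchy--Schwarz inequality gives $\|S_2^{-1/2}V_0^\dag y\|\ge1/\sqrt2$. Now
\begin{align}
B^\dag y=(Z+\theta)\,S_2^{-1/2}V_0^\dag y,
\end{align}
and Lemma~\ref{lem:sum} gives $\smin(Z+\theta)\ge1/r-1/(2r)=1/(2r)$. Since $\|B^\dag y\|\le2\|P_By\|$, we conclude that $\|P_By\|\ge1/(4\sqrt2\,r)\ge\rho$, where $\rho=1/(6r)$.

\emph{Completion of the model space.} Put $C=1-F_3$, which is the identity on $\ran(1-P_{\rm low})$. By Eq.~(\ref{eq:dual}),
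\begin{align}
\|Cv\|\ge\|(1-P_{\rm low})v\|\ge\rho\|v\|\qquad(v\in\ran Q_B). \label{eq:C}
\end{align}
Let $\tilde P$ be the projector onto $\ker(Q_BC)=(C\ran Q_B)^\perp$. By Eq.~(\ref{eq:C}), $\tilde P$ has rank $n$, and the nonzero singular values of $Q_BC$ are at least $\rho$.

An eigenvector of energy at most $\mu-3\delta$ is annihilated by $C$, so it lies in $\ran\tilde P$. An eigenvector of energy at least $\mu+2\delta$ is annihilated by $F_1$ and $F_2$, so it lies in $\ran Q_B$. It is also fixed by $C$, and is therefore orthogonal to $\ran\tilde P$.

For a unit vector $v\in\ran Q_B$, the inequality $C\ge C^2$ gives
\begin{align}
\|Q_BCv\|\ge v^\dag Cv\ge\|Cv\|^2\ge\rho\|Cv\|.
\end{align}
Every vector in $\ran(1-\tilde P)$ is a multiple of such a $Cv$. Equation (\ref{eq:dual}) then shows that $\|\tilde Pu\|\ge\rho\|u\|$ on $\ran P_B$. With Eq.~(\ref{eq:Bcond}), $\smin(\tilde PB)\ge1/(24r^2)$. We define
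\begin{align}
\tilde V=\tilde PB\,(B^\dag\tilde PB)^{-1/2}.
\end{align}
Its range is $\ran\tilde P$, which proves (i).

For (ii), interlacing gives $\mathcal E_I\ge E_I$. If $E_I\le\mu-3\delta$, the model space contains $\psi_0,\dots,\psi_I$, so $\mathcal E_I=E_I$. Otherwise $\mathcal E_I\le\mu+2\delta\le E_I+5\delta$.

\emph{Circuit.} Here let $\Lambda=\ln(2\alpha/(\gamma\delta\epsilon))$. The argument so far holds for any values of $F_j$ in $[0,1]$ inside its transition window. We choose those values to be $\frac12[1-p((E-\nu_j-\delta/2)/(6\alpha))]$, where $p$ is the sign polynomial of (P2) with $\sigma=\delta/(12\alpha)$. Then $F_j$ is within $\eta$ of this polynomial on the whole spectrum. Thus $F_1/2$, $F_2/2$ and $C/2$ each cost $O(\alpha\Lambda/\delta)$ queries.

The odd function $f(z)=z/\sqrt{z^2+g^2/4}$ is analytic and bounded by one for $|{\rm Im}\,z|\le g/4$, because there ${\rm Re}(z^2+g^2/4)>|z|^2$. Applying $f/2$ to the singular values of $F_jP_0/2$ gives $\frac12F_jV_0S_j^{-1/2}V_0^\dag$. By (P1) and (P3), we can therefore encode $BV_0^\dag/4$ with $O(\Lambda/g)$ reflections and $O(\alpha\Lambda^2/(g\delta))$ Hamiltonian queries.

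Three uses of (P2) complete the circuit. The projector $Q_B$ onto $\ker(V_0B^\dag)$ takes $O(r\Lambda)$ calls to $BV_0^\dag/4$. The projector $\tilde P$ takes $O(r\Lambda)$ calls to $Q_BC/2$. The polar factor of $\tilde PBV_0^\dag/4$, which is $\tilde VV_0^\dag$, takes $O(r^2\Lambda)$ calls to that product. Since $r=O(\Lambda)$ and $1/g=\sqrt{2r}/\gamma$, this proves (iii).

\subsection*{Proof of Theorem \ref{th:lower}}
We use the hybrid argument \cite{BBBV}, as was done for Riccati equations in Ref.~[\onlinecite{Riccati}]. If an oracle that is called $N$ times is changed by $\eta$ in norm, the output changes by at most $N\eta$ in trace distance. We encode $H$ by the unitary $O_H$ of Eq.~(\ref{eq:dilation}) with $A=H/\alpha$. Let $O_0$ be its value at $H=0$, which acts only on the ancilla. Diagonalizing $H$ shows that
\begin{align}
\|O_H-O_0\|\le\sqrt2\,\|H\|/\alpha. \label{eq:OH}
\end{align}

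\emph{Part (a).} It suffices to treat $n=2$. Adding eigenvectors of energy zero to both the Hilbert space and the model space changes neither the assumptions nor the evolution of the first two states.

The model (\ref{eq:model}) satisfies Eq.~(\ref{eq:cond}) with $\mu=0$, since $e^{-\beta H_+}\ge1/x_P$ and $e^{-\beta H_-}\ge1/x_Q$. Also $\|H\|\le(\ln\kappa)/\beta\le\alpha$. Its initial spaces are the graphs over ${\rm span}\{e_0,e_1\}$ of
\begin{align}
X^\pm=\begin{pmatrix}x_Q&\pm2\\0&x_P\end{pmatrix},
\end{align}
so their overlap is $(1+\|X^\pm\|^2)^{-1/2}$. For $x_P=x_Q=1/(2\gamma)\ge10$ this is at least $1/(x_P+3)\ge\gamma$. The same instances thus cover the last sentence of (a).

Write $a=e_0+x_Qe_2$ and $b^\pm=e_1\pm2e_2+x_Pe_3$. A unit vector $u=\xi a+\zeta b^+$ has $|\zeta|\le1/x_P$, and
\begin{align}
u+\frac{4\zeta}{x_Q}e_0=\Big(\xi+\frac{4\zeta}{x_Q}\Big)a+\zeta b^-\in\ran P_0^-.
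\end{align}
The largest principal angle $\vartheta$ between the initial spaces therefore has $\sin\vartheta\le4/\kappa$. The direct rotation \cite{DavisKahan} $W$ from $\ran P_0^+$ to $\ran P_0^-$ satisfies $\|W-1\|=2\sin(\vartheta/2)\le6/\kappa$.

The unit vector $(-e_0+e_1+e_2)/\sqrt3$ is orthogonal to $\ran P_\beta^-$, and it has overlap $2/3$ with $(e_1+e_2+e_3)/\sqrt3\in\ran P_\beta^+$. So $P_\beta^+/2$ and $P_\beta^-/2$ are at trace distance at least $2/9$. Running the algorithm with a uniformly random $I$ prepares $P_\beta/2$ within $1/20$.

Let $O_V$ prepare a basis of $\ran P_0^+$, and let $N_V$ count the calls to it. Comparing the inputs $(O_H,O_V)$ and $(O_H,WO_V)$ gives $6N_V/\kappa\ge2/9-1/10$. Hence $N_V\ge\kappa/50$.

Next compare $(O_H,O_V)$ with $(W^\dag O_HW,O_V)$. The latter input is unitarily equivalent to the minus instance. Its target is $W^\dag P_\beta^-W/2$, which is within $6/\kappa\le0.06$ of $P_\beta^-/2$. The two outputs thus differ by at least $2/9-1/10-0.06>1/20$. Since $O_0$ commutes with $W$, Eq.~(\ref{eq:OH}) gives
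\begin{align}
\|W^\dag O_HW-O_H\|\le2\|W-1\|\,\|O_H-O_0\|\le\frac{17\ln\kappa}{\alpha\beta\kappa}.
\end{align}
Therefore $N_H\ge\alpha\beta\kappa/(340\ln\kappa)$.

\emph{Part (b).} Let $m=\lfloor\gamma^{-2}\rfloor\ge4$. On $\mathbb C^m\otimes\mathbb C^n$, put $\Gamma_k=|k\rangle\langle k|\otimes1$ and $H_k=-50\delta\,\Gamma_k$. The initial states $\Phi_I=m^{-1/2}\sum_j|j\rangle|I\rangle$ have overlap $m^{-1/2}\ge\gamma$. Neither these states nor $\mu=-25\delta$ depends on $k$.

Every state in an admissible model space has energy at most $-45\delta$, and hence weight at least $0.9$ on $\Gamma_k$. The purified output thus has amplitude at least $\sqrt{0.85}>0.9$ on $\Gamma_k$. Let $\chi_j$ be the purified state before the $j$th query when the algorithm is run with $O_0$, and let $\chi_{\rm f}$ be its final state. The difference $O_{H_k}-O_0$ is supported on $\Gamma_k$ and has norm at most $71\delta/\alpha$. Replacing the queries one at a time gives
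\begin{align}
0.9\le\|\Gamma_k\chi_{\rm f}\|+\frac{71\delta}{\alpha}\sum_{j=1}^{N_H}\|\Gamma_k\chi_j\|.
\end{align}
The average of $\|\Gamma_k\chi\|$ over $k$ is at most $m^{-1/2}$ for any unit $\chi$. Hence $N_H\ge(0.9\sqrt m-1)\alpha/(71\delta)$.

\subsection*{Search for the reference energy}
Suppose Eq.~(\ref{eq:cond}) holds at an unknown $\mu_*$, and define
\begin{align}
\tau(\mu)=\smin\big(c(\beta(H-\mu))V_0\big).
\end{align}
This function is nondecreasing. From $e^{-y_+}/\sqrt2\le c(y)\le e^{-y_+}$ we get $\tau(\mu_*)\ge\gamma_P/\sqrt2$. The same inequalities show that, at any $\mu$, the first condition in Eq.~(\ref{eq:cond}) holds with constant $\tau(\mu)$.

To test a value of $\mu$, transform $c(\beta(H-\mu))P_0/4$ by the rectangle polynomial of (P2), with $\sigma=\gamma_P/6$ and $\eta=1/(4\sqrt n)$. Apply the result to $n^{-1/2}\sum_I|I\rangle\Phi_I$. The output has norm at most $1/(4\sqrt n)$ if $\tau(\mu)\ge\gamma_P/\sqrt2$, and at least $3/(4\sqrt n)$ if $\tau(\mu)\le\gamma_P/3$. Amplitude estimation \cite{Brassard} separates these cases with failure probability $q$ using $O(\sqrt n\log(1/q))$ repetitions. We accept $\mu$ in the first case and reject it in the second. In between, either answer is allowed.

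Now bisect on a grid over $[-\alpha,\alpha]$ of spacing at most $1/\beta$, treating $\alpha$ as accepted. After $O(\log(2+\alpha\beta))$ tests we hold an accepted point $\mu$ that either equals $-\alpha$ or has a rejected lower neighbor. If all tests were correct, then $\tau(\mu)>\gamma_P/3$. Every rejected point lies below $\mu_*$, so $\mu\le\mu_*+1/\beta$. Hence $(H-\mu)_-\le(H-\mu_*)_-+1/\beta$, and Eq.~(\ref{eq:cond}) holds at $\mu$ with constants $\gamma_P/3$ and $\gamma_Q/e$. The total cost is $\tO(\sqrt n\,\alpha\beta/\gamma_P)$.

For Theorem~\ref{th:fast}, run this search with $\beta=\ln(3/\gamma)/\delta$ and $\gamma_P=\gamma$, for which $\mu_*=E_{n-1}$ is valid. Then $\mu\le E_{n-1}+1/\beta\le E_{n-1}+\delta$. Moreover, $\tau(\mu)$ cannot exceed the $n$th largest eigenvalue of $c(\beta(H-\mu))$, so $\gamma/3<e^{-\beta(E_{n-1}-\mu)}$. This gives $\mu>E_{n-1}-\delta$, as required.

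\section*{Data Availability}
No data were generated in this study.

\section*{Code Availability}
No code was used in this study.

\end{document}
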